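\documentclass[a4paper, 11pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\p}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

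\title{Adiabatic Limits of Instantons with Reducible Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the adiabatic limits of Hermitian--Yang--Mills connections on a product of two compact Riemann surfaces, in any rank and with no irreducibility assumption. Every such sequence has a subsequence which converges smoothly outside finitely many fibres.

We use this to settle, for these products, Lam's conjecture that the limit solves the family Hermite--Einstein equation. The conjecture holds when the holomorphic bundle is fixed, and the excluded fibres are then explicit. It fails when the holomorphic bundle varies. In general the limit solves an \emph{iterated family Hermite--Einstein equation}, which has one deformation term for each rate at which the fibres become reducible.
\end{abstract}

\maketitle

\section{Introduction}

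Let \((X,\omega_X)\) and \((B,\omega_B)\) be compact connected Riemann surfaces, and give \(X\times B\) the K\"ahler metrics \(\omega_k=\omega_X+k\omega_B\). An integrable unitary connection is \emph{Hermitian--Yang--Mills} for \(\omega_k\) if
\begin{equation}\label{eq:hym}
k(i\Lambda_VF-c_V\id)+(i\Lambda_HF-c_H\id)=0,
\end{equation}
where \(\Lambda_V,\Lambda_H\) are the contractions with \(\omega_X,\omega_B\), and \(c_V,c_H\) are topological constants. Up to a central term, these connections are anti-self-dual instantons. The adiabatic limit problem asks what becomes of them as \(k\to\infty\).

On most fibres \(X\times\{b\}\) the connections become projectively flat, which produces a holomorphic map from \(B\) to the moduli space \(M\) of semistable bundles on \(X\). Where the flat connections are irreducible, this map determines the limit. Where they are reducible it does not, and it is not clear that the connections converge at all. Lam \cite{Lam} recently introduced the \emph{family Hermite--Einstein equation}, and conjectured that the limiting connection solves it away from the bubbling locus \cite[Sections 1.2 and 1.4]{Lam}. In this paper we prove that a limit exists and find the equation which it satisfies.

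\subsection{The iterated family Hermite--Einstein equation}

Let \(\Omega\) be a Riemann surface, and let \(A\) be an integrable unitary connection over \(X\times\Omega\), defining a family \(\mcE\) of holomorphic bundles \(\mcE_b\) on \(X\). Suppose \(A\) is vertically Hermite--Einstein, that is \(i\Lambda_VF=c_V\id\), and that \(\dim\Aut(\mcE_b)\) is constant. Then
\[\mcF_b=H^0(X,\End\mcE_b),\qquad \mcH_b=H^1(X,\End\mcE_b)\]
form holomorphic vector bundles on \(\Omega\). We represent elements of \(\mcH_b\) by harmonic forms, use \(L^2\) metrics on both bundles, and write
\[[a,a^*]=-i\Lambda_V(a\wedge a^*+a^*\wedge a).\]
A \emph{first order deformation} is a holomorphic section \(a\) of \(\mcH\). With \(\pi_0\) the fibrewise orthogonal projection to \(\mcF\), the family Hermite--Einstein equation is
\begin{equation}\label{eq:fhe}
\pi_0\big(i\Lambda_HF-c_H\id+[a,a^*]\big)=0.
\end{equation}
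Its trace-free part is the equation of \cite{Lam}, with the coupling constant absorbed into \(a\), and with \(a\) in the harmonic gauge required in \cite[Theorem 6.1]{Lam}.

\begin{definition}\label{def:iterated}
The connection \(A\) solves the \emph{iterated family Hermite--Einstein equation} of length \(\ell\ge0\) if there are holomorphic bundles of subalgebras \(\mcF=\mcF_0\supsetneq\dots\supsetneq\mcF_\ell\), quotient bundles \(\mcH=\mcH_0\to\dots\to\mcH_\ell\), and holomorphic sections \(a_j\) of \(\mcH_{j-1}\) for \(1\le j\le\ell+1\), such that:
\begin{enumerate}[(i)]
\item for \(1\le j\le\ell\), the map \(\ad a_j=[a_j,\cdot\,]\colon\mcF_{j-1}\to\mcH_{j-1}\) has kernel \(\mcF_j\) and cokernel \(\mcH_j\);
\item \(\pi_{j-1}[a_j,a_j^*]=0\) for \(1\le j\le\ell\);
\item \(\pi_\ell\big(i\Lambda_HF-c_H\id+[a_{\ell+1},a_{\ell+1}^*]\big)=0\).
\end{enumerate}
Here \(\pi_j\) is the orthogonal projection to \(\mcF_j\), and quotients are identified with orthogonal complements.
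\end{definition}

Length zero is exactly \eqref{eq:fhe}. The equations in (ii) are its formal limits at infinite coupling. They involve no horizontal derivatives, and by the Kempf--Ness theorem they fix the Hermite--Einstein metric on each fibre up to the units of \(\mcF_\ell\). Equation (iii) governs the remaining freedom.

\subsection{Results}

Our main result is a compactness theorem. Convergence is always measured with respect to the fixed metric \(\omega_X+\omega_B\).

\begin{theorem}\label{thm:main}
Let \(E\to X\times B\) be a Hermitian vector bundle, let \(k_i\to\infty\), and let \(A_i\) be Hermitian--Yang--Mills connections on \(E\) for \(\omega_{k_i}\). Then there is a finite set \(Z\subset B\) such that a subsequence converges, after unitary gauge transformations, in \(C^\infty_{\mathrm{loc}}(X\times(B\setminus Z))\). The limit is vertically Hermite--Einstein, its fibres have automorphism groups of constant dimension, and it solves the iterated family Hermite--Einstein equation.
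\end{theorem}

The main point is that \(\Lambda_HF\) is locally bounded off \(Z\). The energy identity gives only \(\|\Lambda_HF\|_{L^2}=O(k^{1/2})\).

For a fixed holomorphic bundle we prove Lam's conjecture. We write \(\gr\mcE_b\) for the polystable bundle associated to a semistable bundle \(\mcE_b\).

\begin{theorem}\label{thm:fixed}
Suppose that the \(A_i\) all define the same holomorphic bundle \(\mcE\) up to isomorphism. Then in Theorem \ref{thm:main} one can take
\[Z=\{b:\mcE_b\text{ is unstable, or }\dim\Aut(\gr\mcE_b)\text{ exceeds its generic value}\}.\]
The limit has fibres \(\gr\mcE_b\) and solves the family Hermite--Einstein equation \eqref{eq:fhe} over \(B\setminus Z\). If the general fibre of \(\mcE\) is polystable, it does so with \(a=0\).
\end{theorem}

For general sequences the additional terms are necessary, and the conjecture is false.

\begin{theorem}\label{thm:counter}
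Let \(X\) have genus at least three, and let \(B=\mathbb P^1\) with the Fubini--Study metric. There is a sequence as in Theorem \ref{thm:main}, of rank two, whose limit does not solve \eqref{eq:fhe} over any non-empty open subset of \(B\), for any first order deformation defined on that subset.
\end{theorem}

The proofs rest on the small eigenvalues of the fibrewise Laplacian on \(\End E\), which measure how close a fibre is to being reducible. These can tend to zero at several different rates. We construct a normal form for the fibrewise Donaldson functional which is uniform in all the rates, and in which \eqref{eq:hym} satisfies elliptic estimates independent of \(k\). The normal form applies over an open subset of \(B\) on which the eigenvalues satisfy a Harnack inequality. We prove such an inequality off a finite set, using o-minimality and a degree bound for the maps \(B\to M\). A Liouville theorem for the iterated equation then rules out curvature blow-up.

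\subsection{Relation to prior work}

Dostoglou--Salamon \cite{DS} analysed the adiabatic limit in a setting where all flat connections on the fibre are irreducible; see also Fukaya \cite{Fuk}. For products of Riemann surfaces, convergence to a holomorphic curve in \(M\) was predicted in \cite{BJSV} and studied by Chen \cite{Che} and Nishinou \cite{Nis}. Theorem \ref{thm:main} controls in addition the part of the connection which that curve does not see. For elliptic fibrations, convergence of the connections is known under hypotheses on the spectral cover, by work of Datar--Jacob \cite{DJ} and Datar--Jacob--Zhang \cite{DJZ}; see also Fu--Zhang \cite{FZ}. Lam \cite{Lam} works in the opposite direction, constructing Hermite--Einstein metrics from a solution of \eqref{eq:fhe}.

Equations like Definition \ref{def:iterated}(ii) appear for limiting configurations of Higgs bundles \cite{MSWW,Moc} and in the adiabatic limit of symplectic vortices \cite{GS}. Our repeated use of slices is modelled on Kirwan's partial desingularisation \cite{Kir}. The first step of the normal form is the usual reduction of a moment map to a Kuranishi slice \cite{Sze,BS}. We also use the determinant of the Laplacian as a K\"ahler potential, following Quillen \cite{Qui} and Donaldson \cite{Don87}.

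\subsection{Outlook}

Lam's conjecture also makes sense when \(X\) or \(B\) has higher dimension, and we do not treat that case. We also leave open the behaviour of the limit near \(Z\). One would need this to decide whether the limit in Theorem \ref{thm:fixed} is independent of the subsequence.

\subsection{Outline}

Section \ref{sec:prelim} collects standard material. Section \ref{sec:def} constructs the normal form, and Section \ref{sec:eigen} proves the Harnack inequality. In Section \ref{sec:conv} we prove convergence assuming a curvature bound. We establish that bound in Section \ref{sec:bound}, proving Theorems \ref{thm:main} and \ref{thm:fixed}. Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(r\) is the rank of \(E\), and \(x\asymp y\) means \(C^{-1}y\le x\le Cy\) for a uniform constant \(C\).

\subsection{The adiabatic equation}

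For a solution \(A\) of \eqref{eq:hym}, put
\[\mu=i\Lambda_VF-c_V\id,\qquad f=i\Lambda_HF-c_H\id=-k\mu,\]
let \(v\) be the mixed component of \(F\), and define
\[Q(b)=\sup_{X\times\{b\}}\big(|f|+|v|^2\big),\]
with norms taken in \(\omega_X+\omega_B\). Replacing \((k,\omega_B)\) by \((k/c,c\omega_B)\) preserves the equation and divides \(Q\) by \(c\). Over a disc in \(B\) we may twist by a line bundle from the disc, and so assume \(c_H=0\).

The form \(F^\circ=F+i(c_V\omega_X+c_H\omega_B)\id\) is anti-self-dual for \(\omega_k\). The \emph{energy measure} \(e_A\) on \(B\) is the push-forward of \(|F^\circ|^2_{\omega_k}\mathrm{vol}_{\omega_k}=\tr(F^\circ\wedge F^\circ)\). Its total mass is independent of \(A\) and \(k\). As \(\tr F\) is harmonic on \(X\times B\), we have \(\tr\mu=\tr f=0\).

\begin{lemma}\label{lem:standard}
Let \(k\ge1\), and let \(U\) be the \(\omega_B\)-ball of radius \(k^{-1/2}\) about \(b\). The following hold with constants independent of \(k\).
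\begin{enumerate}[(i)]
\item If \(e_A(U)\) is sufficiently small, then \(|\nabla^mF^\circ|^2_{\omega_k}\le C_me_A(U)\) on \(X\times\{b\}\) for all \(m\).
\item If \(Q\le C\) on \(U\), then the vertical covariant derivatives of \(f\) and \(v\) of each order are bounded on \(X\times\{b\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The metrics \(\omega_k\) have uniformly bounded geometry, so (i) is Uhlenbeck's \(\eps\)-regularity theorem \cite[Section 4.4]{DK}.

In (ii) we have \(|F^\circ|_{\omega_k}=O(k^{-1/2})\). Interior estimates for \(d_AF^\circ=d_A^*F^\circ=0\) give the same bound for all derivatives, which proves the claim for \(v\). Since \(\omega_X\) is parallel, the \(\omega_X\)-component of the Weitzenb\"ock formula expresses \(\nabla^*\nabla\mu\) as a quadratic in the mixed curvature alone. This quadratic is \(O(k^{-1})\) together with its derivatives. As \(\mu=O(k^{-1})\), interior estimates show that all derivatives of \(\mu\) are \(O(k^{-1})\).
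\end{proof}

\subsection{The moduli space}

We identify unitary connections on a fibre with Dolbeault operators \(D\). Complex gauge transformations act by \(g\cdot D=gDg^{-1}\), and we write \(\mu(D)=i\Lambda_VF_D-c_V\id\). Suppose \(\mu(D_0)=0\). The holomorphic endomorphisms of \(D_0\) are then parallel, and form a finite-dimensional \(*\)-algebra \(\mfa_0\). Its group of units \(G_0\) acts by conjugation on the space \(V_0\) of harmonic \(\End E\)-valued \((0,1)\)-forms. For \(\phi\in V_0\) and Hermitian \(\xi\in\mfa_0\),
\begin{equation}\label{eq:moment}
\mu(D_0+\phi)=[\phi,\phi^*],\qquad\langle[\phi,\phi^*],\xi\rangle=\langle[\xi,\phi],\phi\rangle.
\end{equation}

We use the following known facts.
\begin{enumerate}[(M1)]
\item The moduli space \(M\) is projective, and is homeomorphic to \(\mu^{-1}(0)\) modulo unitary gauge \cite{NS,Don83}. If \(\sup|\mu(D)|\) is small, then \(D\) is semistable. The Yang--Mills flow of a semistable \(D\) converges to the zero of \(\mu\) representing its class \([D]\in M\) \cite{Das,Rad}.
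\item The map \(\phi\mapsto[D_0+\phi]\) induces a biholomorphism from a neighbourhood of \(0\in V_0\git G_0\) to a neighbourhood of \([D_0]\in M\) \cite{Lun,Tod}.
\item There are bundles \(W_0,\dots,W_q\) on \(X\), of the same rank and determinant and with \(\chi(E|_X\otimes W_j)=0\), whose theta functions are sections of an ample line bundle on \(M\) without common zeros. On any family \(\mcE\), the theta function of \(W_j\) is the canonical section of the inverse determinant of cohomology of \(\mcE\otimes W_j\). It vanishes exactly where that cohomology is non-zero \cite{Fal,AK}.
\end{enumerate}

Let \(\lambda_1(D)\le\dots\le\lambda_{r^2}(D)\) be the square roots of the lowest eigenvalues of \(D^*D\) on sections of \(\End E\). By the min-max principle, a complex gauge transformation \(g\) changes them by a factor controlled by the suprema of the operator norms of \(g\) and \(g^{-1}\). This factor tends to \(1\) as \(g\to\id\). We define continuous functions \(\sigma_e\) on \(M\) by
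\[\sigma_e([D])=\lambda_e(D)\quad\text{when }\mu(D)=0.\]

Finally, we view Hermitian metrics as positive endomorphisms \(h=g^*g\). The Donaldson functional \(\mcM(D,h)\) \cite{Don85} is determined by \(\mcM(D,\id)=0\) and
\[\frac{d}{dt}\Big|_{t=0}\mcM(D,g^*e^{2t\xi}g)=2\langle\mu(g\cdot D),\xi\rangle.\]
It satisfies \(\mcM(D,g^*hg)=\mcM(g\cdot D,h)+\mcM(D,g^*g)\).

\section{Deformation theory at several scales}\label{sec:def}

Fix \(D_0\) with \(\mu(D_0)=0\), and an integer \(N\ge2\). Gauge transformations and metrics on \(X\) are of Sobolev class \(L^2_{N+2}\), and Dolbeault operators are of class \(L^2_{N+1}\).

\subsection{Towers of slices}

Let \(\mfa\subset\mfa_0\) be a unital \(*\)-subalgebra, with group of units \(G\) and unitary group \(K\). Both groups are connected. For a \(G\)-invariant subspace \(V\subset V_0\), write \(V=V^{\mathrm{inv}}\oplus V'\) for the splitting into the invariant vectors and their orthogonal complement. The \(K\)-average of \(x\in V'\) is zero, and every element of \(K\) is the exponential of a bounded element of \(\mfa\). Hence
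\begin{equation}\label{eq:adnorm}
|x|\asymp\|\ad x\colon\mfa\to V\|\qquad(x\in V'),
\end{equation}
with constants depending only on \(r\) and \(X\).

Call \(x\in V\) \emph{balanced} if \(\langle[\xi,x],x\rangle=0\) for all \(\xi\in\mfa\). By \cite{KN}, the balanced vectors in an orbit closure are its vectors of least norm, and the points of \(V\git G\) correspond to \(K\)-orbits of balanced vectors. For balanced \(x\) we have \(|[\xi,x]|=|[\xi^*,x]|\), so the commutant of \(x\) in \(\mfa\) is again a \(*\)-algebra.

\begin{definition}
A \emph{tower} of length \(\ell\) at \(D_0\) is a sequence \(\beta_1,\dots,\beta_\ell\), where \(\beta_j\in V_{j-1}'\) is non-zero and balanced for \(\mfa_{j-1}\), and
\[\mfa_j=\{\xi\in\mfa_{j-1}:[\xi,\beta_j]=0\},\qquad V_j=V_{j-1}'\ominus[\mfa_{j-1},\beta_j].\]
We write \(G_j,K_j\) for the groups of \(\mfa_j\), and \(d_j=\dim\mfa_j\). The splitting \(V_j=V_j^{\mathrm{inv}}\oplus V_j'\) refers to \(G_j\).
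\end{definition}

The \(d_j\) strictly decrease, so \(\ell<r^2\). By the inverse function theorem, the \emph{slice maps}
\begin{equation}\label{eq:slice}
\begin{aligned}
(\gamma,\phi)&\mapsto e^\gamma\cdot(D_0+\phi),&&\gamma\perp\mfa_0,\ \phi\in V_0,\\
(\gamma,\phi)&\mapsto e^\gamma\cdot(\beta_j+\phi),&&\gamma\in\mfa_{j-1}\ominus\mfa_j,\ \phi\in V_j,
\end{aligned}
\end{equation}
are biholomorphisms from neighbourhoods of \(0\) to neighbourhoods of \(D_0\) and of \(\beta_j\in V'_{j-1}\) respectively.

A \emph{parameter} for the tower is a small vector \(\p=(\alpha_0,\tau_1,\alpha_1,\dots,\tau_\ell,\alpha_\ell,w)\), where \(\alpha_j\in V_j^{\mathrm{inv}}\), \(\tau_j\ge0\) and \(w\in V_\ell'\). It defines
\[\phi_\ell=\alpha_\ell+w,\qquad\phi_{j-1}=\alpha_{j-1}+\tau_j(\beta_j+\phi_j),\qquad D(\p)=D_0+\phi_0.\]
Its \emph{scales} are \(s_0=1\) and \(s_j=\tau_1\cdots\tau_j\). The group \(G_j\) fixes \(D_0\), and fixes \(\alpha_e\) and \(\beta_e\) for \(e\le j\).

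\begin{lemma}\label{lem:singular}
Write an endomorphism as \(\xi=\xi_0+\dots+\xi_{\ell+1}\), where \(\xi_0\perp\mfa_0\), \(\xi_j\in\mfa_{j-1}\ominus\mfa_j\) and \(\xi_{\ell+1}\in\mfa_\ell\). As \(\p\to0\), uniformly in \(\xi\),
\[\|D(\p)\xi\|^2=(1+o(1))\Big(\|D_0\xi_0\|^2+\sum_{j=1}^\ell s_j^2|[\beta_j,\xi_j]|^2+s_\ell^2|[w,\xi_{\ell+1}]|^2\Big).\]
In particular, \(\lambda_e(D(\p))\asymp1\) for \(e>d_0\), \(\lambda_e(D(\p))\asymp s_j\) for \(d_j<e\le d_{j-1}\), and \(\lambda_{d_\ell}(D(\p))\asymp s_\ell|w|\).
\end{lemma}

\begin{proof}
Put \(\xi'=\xi-\xi_0\), so that \(D(\p)\xi=D_0\xi_0+[\phi_0,\xi']+[\phi_0,\xi_0]\). The second term is harmonic, hence orthogonal to the first. The third is \(o(\|D_0\xi_0\|)\). Next, with \(\xi''=\xi'-\xi_1\),
\[[\phi_0,\xi']=\tau_1\big([\beta_1,\xi_1]+[\phi_1,\xi'']+[\phi_1,\xi_1]\big).\]
Here the second term lies in \(V_1\), so it is orthogonal to the first, and the third is negligible compared with the first. We continue in this way, and then apply the min-max principle.
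\end{proof}

\subsection{A normal form for the Donaldson functional}

Let \(\mfm_0,\dots,\mfm_{\ell+1}\) be the spaces of Hermitian endomorphisms in the summands of Lemma \ref{lem:singular}. Gradients are taken with respect to the \(L^2\) inner product.

\begin{proposition}\label{prop:normal}
There are coordinates \(\zeta=(n_0,\dots,n_\ell,y)\in\mfm_0\oplus\dots\oplus\mfm_{\ell+1}\) on the space of metrics near \(\id\), depending smoothly on \(\p\), with the following properties. At \(\p=0\) we have \(h=\id+2\zeta+O(\|\zeta\|^2)\). If \(w=\tau x\), with \(\tau\) small and \(x\) in a fixed bounded set, then
\begin{equation}\label{eq:normal}
\nabla_\zeta\,\mcM(D(\p),h)=\sum_{j=0}^\ell s_j^2H_j(\p,\zeta)n_j+s_\ell^2\tau^2\,\nabla_y\big(S(e^y\cdot x)\big),
\end{equation}
where:
\begin{enumerate}[(i)]
\item \(H_j\) is smooth, with values in bounded operators \(L^2_{N+2}\to L^2_N\);
\item \(H_j(0,0)\) maps \(\mfm_j\) to itself and is symmetric and positive definite, and \(H_0(0,0)\) is a multiple of the Laplacian of \(D_0\);
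\item \(S\) is a smooth function on \(V_\ell'\), depending smoothly on \(\tau\) and on the \(\alpha_j,\tau_j\), with \(S(x)=|x|^2\) when these vanish.
\end{enumerate}
\end{proposition}

Smoothness here includes \(\tau_j=0\). This is what will make our estimates uniform.

\begin{proof}
Put \(W(\phi,h)=\mcM(D_0+\phi,h)+|\phi|^2\). For \(g\in G_0\), \eqref{eq:moment} gives \(\mcM(D_0+\phi,g^*g)=|g\cdot\phi|^2-|\phi|^2\). Therefore
\begin{equation}\label{eq:equiv}
W(\phi,g^*hg)=W(g\cdot\phi,h)\qquad(g\in G_0).
\end{equation}

We construct \(K_j\)-invariant functions \(\rho_j\) on \(V_j\times\mfm_j\) and \(R_j\) on \(V_j\), near the origin. They will depend smoothly on the earlier parameters \(\alpha_0,\tau_1,\dots,\alpha_{j-1},\tau_j\). Start with \(\rho_0(\phi,m)=W(\phi,e^{2m})\). Its \(m\)-gradient is \(O(|\phi|^2)\) at \(m=0\), and its \(m\)-Hessian at the origin is a positive multiple of the Laplacian on \(\mfm_0\). The implicit function theorem gives a unique small critical point \(\bar m_0(\phi)=O(|\phi|^2)\), which is smooth on \(X\). The critical value \(R_0(\phi)\) is \(K_0\)-invariant and equals \(|\phi|^2+O(|\phi|^4)\).

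Suppose \(R_{j-1}\) has been constructed, and equals a constant plus \(|\phi|^2+O(|\phi|^4)\) when the earlier parameters vanish. At \(\alpha\in V_{j-1}^{\mathrm{inv}}\), its derivative along \(V'_{j-1}\) is an invariant linear functional, and so is zero. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
R_{j-1}(\alpha+\tau x)=R_{j-1}(\alpha)+\tau^2S_{j-1}(x)\qquad(x\in V'_{j-1}).
\end{equation}
The function \(S_{j-1}\) is \(K_{j-1}\)-invariant and smooth in all variables. It equals \(|x|^2\) when \(\alpha\), \(\tau\) and the earlier parameters vanish. Take \((\alpha,\tau)=(\alpha_{j-1},\tau_j)\) and set
\[\rho_j(\phi,m)=S_{j-1}\big(e^m\cdot(\beta_j+\phi)\big).\]
When the parameters vanish, this is \(|e^m\cdot(\beta_j+\phi)|^2\). Since \(\beta_j\) is balanced and \(\phi\perp[\mfa_{j-1},\beta_j]\), its \(m\)-gradient is \(O(|\phi|^2)\) at \(m=0\). Its \(m\)-Hessian at the origin is \(4|[m,\beta_j]|^2\), which is positive definite on \(\mfm_j\). So there is again a unique small critical point \(\bar m_j(\phi)\), and the critical value \(R_j\) satisfies the inductive hypothesis. At the last stage we define \(S=S_\ell\) by \eqref{eq:taylor}.

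A metric near \(\id\) is uniquely of the form \(h=g^*g\), with \(g=e^{m_0}\cdots e^{m_\ell}e^y\) and with \(m_j\in\mfm_j\), \(y\in\mfm_{\ell+1}\) small. Define
\[\psi_\ell=\alpha_\ell+e^y\cdot w,\qquad\psi_{j-1}=\alpha_{j-1}+\tau_je^{m_j}\cdot(\beta_j+\psi_j),\qquad n_j=m_j-\bar m_j(\psi_j).\]
Since \(\psi_j\) involves only \(m_{j+1},\dots,m_\ell,y\), this is a triangular change of coordinates. It is the identity at \(\p=0\). We have \(\psi_0=e^{m_1}\cdots e^{m_\ell}e^y\cdot\phi_0\), so \eqref{eq:equiv} gives \(W(\phi_0,h)=\rho_0(\psi_0,m_0)\). Put \(q_j=\rho_j(\psi_j,m_j)-R_j(\psi_j)\). Repeated use of \eqref{eq:taylor} gives
\[\mcM(D(\p),h)=c(\p)+\sum_{j=0}^\ell s_j^2q_j+s_\ell^2\tau^2S(e^y\cdot x).\]
Each \(q_j\) vanishes to second order along \(\{n_j=0\}\). Thus \(\nabla_\zeta q_j=H_jn_j\) with \(H_j\) smooth, and \(H_j(0,0)\) is the \(m\)-Hessian of \(\rho_j\).
\end{proof}

For small \((\p,\zeta)\), the \(n\)-components of \eqref{eq:normal} form an invertible linear system for the \(s_j^2n_j\). Writing \(h=g^*g\), we obtain
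\begin{equation}\label{eq:gradbound}
\sum_{j=0}^\ell s_j^2\|n_j\|_{L^2_{N+2}}+s_\ell^2\tau^2\big|\nabla_y\big(S(e^y\cdot x)\big)\big|\le C\|\mu(g\cdot D(\p))\|_{L^2_N}.
\end{equation}

\begin{remark}\label{rem:wzero}
If \(w=0\), then \(\zeta=0\) is a Hermite--Einstein metric for \(D(\p)\), and it tends to \(\id\) as \(\p\to0\). The same construction can be started at level \(j\) with \(R_j(\phi)=|\phi|^2\), and it then describes the function \(g\mapsto|g\cdot\phi_j|^2\) on \(G_j\). So if \(w=0\), the vector \(\phi_j\) is carried to a balanced vector by an element of \(G_j\) which tends to \(\id\) as \(\p\to0\).
\end{remark}

\subsection{The tower of a sequence}

\begin{proposition}\label{prop:extract}
Let \(0<\eps_i\to0\), and let \(D_i(z)\) be uniformly bounded holomorphic families of Dolbeault operators over a disc. Suppose \(D_i(0)\to D_0\), and that
\[\|\mu(D_i(0))\|_{L^2_N}\le C\eps_i^2,\qquad\lambda_e(D_i(z))\le C\big(\lambda_e(D_i(0))+\eps_i\big)\quad\text{for all }e,z.\]
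After passing to a subsequence and shrinking the disc, there is a tower at \(D_0\) such that \(D_i(z)=g_i(z)\cdot D(\p_i(z))\), where:
\begin{enumerate}[(i)]
\item \(g_i\) and the \(\alpha_{j,i}\) are holomorphic and converge uniformly, with \(g_i(0)\to\id\) and \(\alpha_{j,i}(0)\to0\);
\item the \(\tau_{j,i}\) are positive constants tending to zero, and \(s_{\ell,i}/\eps_i\to\infty\);
\item \(x_i=s_{\ell,i}w_i/\eps_i\) is holomorphic and converges uniformly.
\end{enumerate}
Each sequence of scales may be replaced by any comparable sequence.
\end{proposition}

\begin{proof}
Consider presentations which satisfy (i) and (ii), and in which \(w_i\) is holomorphic and uniformly convergent with \(w_i(0)\to0\). Montel's theorem and \eqref{eq:slice} give one of length zero. Given one of length \(\ell\), Lemma \ref{lem:singular} and the hypothesis on \(\lambda_{d_\ell}\) show that, on a smaller disc,
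\begin{equation}\label{eq:wbound}
s_{\ell,i}|w_i(z)|\le C\big(s_{\ell,i}|w_i(0)|+\eps_i\big).
\end{equation}
If \(s_{\ell,i}|w_i(0)|=O(\eps_i)\) along a subsequence, Montel's theorem gives (iii).

Otherwise choose any \(\tau_{\ell+1,i}\asymp|w_i(0)|\). By \eqref{eq:wbound}, we may assume that \(w_i/\tau_{\ell+1,i}\) converges, to a map with value \(\beta_{\ell+1}\ne0\) at \(z=0\). Apply \eqref{eq:gradbound} at \(z=0\), with \(g=g_i(0)\) and \(\tau=\tau_{\ell+1,i}\). As \(s_{\ell,i}\tau_{\ell+1,i}/\eps_i\to\infty\), we find that \(\nabla_y|e^y\cdot\beta_{\ell+1}|^2=0\) at \(y=0\). So \(\beta_{\ell+1}\) is balanced, and it extends the tower. On a smaller disc, \eqref{eq:slice} gives
\[w_i/\tau_{\ell+1,i}=e^{\gamma_i}\cdot(\beta_{\ell+1}+\phi_{\ell+1,i}),\qquad\gamma_i(z)\in\mfa_\ell.\]
Replacing \(g_i\) by \(g_ie^{\gamma_i}\) gives a presentation of length \(\ell+1\). Since lengths are bounded, the process stops.
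\end{proof}

\section{Small eigenvalues along holomorphic curves}\label{sec:eigen}

\subsection{Comparison with the moduli space}

We first show that the small eigenvalues of an almost flat connection can be read off from its class in \(M\).

\begin{lemma}\label{lem:complete}
Let \(\p_i\to0\) be parameters for a tower of length \(\ell\). Along a subsequence, there are parameters \(\p_i'\to0\) for an extension of the tower, with \(w_i'=0\) and with the following properties. They have the same \(\alpha_j,\tau_j\) for \(j\le\ell\), they give the same point \([\phi_\ell]\in V_\ell\git G_\ell\), and their new scales are at most \(s_{\ell,i}|w_i|\). Moreover,
\[\sigma_e([D(\p_i)])\asymp\lambda_e(D(\p_i')).\]
\end{lemma}

\begin{proof}
Replace \(w_i\) by a balanced vector in the closure of its \(G_\ell\)-orbit. This does not increase its norm. If it vanishes along a subsequence, we stop. Otherwise put \(\tau_{\ell+1,i}=|w_i|\), and let \(\beta_{\ell+1}\) be a limit of \(w_i/|w_i|\), which is balanced. By \eqref{eq:slice}, after acting by \(G_\ell\) we have \(w_i=\tau_{\ell+1,i}(\beta_{\ell+1}+\phi_{\ell+1,i})\) with \(\phi_{\ell+1,i}\to0\). We repeat this until it stops. Then \([D(\p_i)]=[D(\p_i')]\), and the last claim follows from Remark \ref{rem:wzero}.
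\end{proof}

\begin{proposition}\label{prop:compare}
There are \(\eps_0,C>0\) such that, if \(\sum_{m\le3}\sup|\nabla^m\mu(D)|\le\eps^2\) with \(0<\eps\le\eps_0\), then
\[C^{-1}\big(\sigma_e([D])+\eps\big)\le\lambda_e(D)+\eps\le C\big(\sigma_e([D])+\eps\big)\quad\text{for all }e.\]
\end{proposition}

\begin{proof}
If not, there are \(D_i\) and \(\eps_i\to0\) for which the ratio tends to \(0\) or \(\infty\). By Uhlenbeck compactness we may assume \(D_i\to D_0\) in \(L^2_3\), with \(\mu(D_0)=0\). Apply Proposition \ref{prop:extract} to the constant families \(D_i\) with \(N=2\), and then apply Lemmas \ref{lem:complete} and \ref{lem:singular}. For \(e>d_\ell\), both \(\lambda_e(D_i)\) and \(\sigma_e([D_i])\) are comparable to the same scale. For \(e\le d_\ell\), both are \(O(\eps_i)\). This is a contradiction.
\end{proof}

The functions \(\sigma_e\) have finite-dimensional models. For a pair \((\mfa,V)\) as in Section \ref{sec:def} and \(x\in V\) balanced, let \(\sigma^V_e([x])\) be the singular values of \(\ad x\colon\mfa\to V\) in increasing order. Put \(\sigma_e^V=1\) for \(e>\dim\mfa\). These are semialgebraic functions on \(V\git G\).

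\begin{lemma}\label{lem:model}
For small \(\phi\in V_0\), we have \(\sigma_e([D_0+\phi])\asymp\sigma_e^{V_0}([\phi])\). For any tower and small \(\phi\in V_j\), we have \(\sigma_e^{V'_{j-1}}([\beta_j+\phi])\asymp\sigma_e^{V_j}([\phi])\).
\end{lemma}

\begin{proof}
It suffices to check each claim along a subsequence of any sequence \(\phi\to0\). Both sides depend only on \([\phi]\), so by Lemma \ref{lem:complete} we may assume that \(\phi\) comes from parameters with \(w=0\) in a longer tower. By Remark \ref{rem:wzero} and homogeneity, each of \(D_0+\phi\), \(\beta_j+\phi\) and \(\phi\) is then carried to a zero of \(\mu\), or to a balanced vector, by group elements tending to \(\id\). So we may compute the singular values at these points themselves. The proof of Lemma \ref{lem:singular} expresses both sides by the same products of the parameters \(\tau\).
\end{proof}

\subsection{The Harnack inequality}

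We say that a collection of maps \(u\colon U\to M\) satisfies a \emph{Harnack inequality} on \(U\) if, for a single constant \(C\),
\begin{equation}\label{eq:harnack}
\sigma_e(u(z))\le C\sigma_e(u(z'))\quad\text{for all }z,z'\in U\text{ and all }e.
\end{equation}

\begin{lemma}\label{lem:arc}
Let \(\Omega\) be a Riemann surface, and let \(u(z,t)\) be a holomorphic map to \(M\) defined near \(\Omega\times\{0\}\subset\Omega\times\C\). Every point outside a countable subset of \(\Omega\) has a neighbourhood on which the maps \(u(\cdot,t)\), for small \(t\ne0\), satisfy a Harnack inequality.
\end{lemma}

\begin{proof}
The statement is local on \(\Omega\). By (M2) and Lemma \ref{lem:model}, it suffices to prove it for maps to \(V\git G\) and the functions \(\sigma^V_e\). We use induction on \(\dim G\). The \(\sigma_e^V\) do not depend on the component in \(V^{\mathrm{inv}}\), so we may assume \(V=V'\). We may also assume \(u\not\equiv0\).

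Let \(P_1,\dots,P_q\) be homogeneous generators of the invariant ring, and put
\[a=\min_j\frac{\operatorname{ord}_t(P_j\circ u)}{\deg P_j}.\]
After replacing \(t\) by a power, \(a\) is an integer. Then \(u=t^a\cdot u'\) for the scaling action, where \(u'\) is holomorphic and \(u'(z,0)\ne0\) outside a discrete set. For \(e\le\dim\mfa\) we have \(\sigma_e^V(u)=|t|^a\sigma_e^V(u')\), so we may replace \(u\) by \(u'\).

Suppose \(u'(z_0,0)=[\beta]\) with \(\beta\ne0\) balanced. Luna's slice theorem \cite{Lun} identifies a neighbourhood of \([\beta]\) with a neighbourhood of \(0\) in the quotient of the slice by the stabiliser of \(\beta\). This stabiliser has smaller dimension than \(G\). Lemma \ref{lem:model} and the inductive hypothesis give the result near \(z_0\), and countably many such neighbourhoods suffice.
\end{proof}

To pass from one-parameter families to sequences, we use the o-minimal structure \(\R_{\mathrm{an}}\) of globally subanalytic sets \cite{DM}. We need two facts. In a definable family of sets, the connected components are bounded in number and themselves form a definable family. Also, any point in the closure of a definable set is the endpoint of an arc in that set which is real analytic up to the endpoint.

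\begin{proposition}\label{prop:harnack}
Let \(u_i\colon B\to M\) be holomorphic maps of bounded degree. After passing to a subsequence, there is a finite set \(Z\subset B\) such that every point of \(B\setminus Z\) has a neighbourhood on which the \(u_i\) converge uniformly and, for large \(i\), satisfy a Harnack inequality.
\end{proposition}

\begin{proof}
Maps of bounded degree are parametrised by a quasi-projective variety \(T\). Let \(\overline T\) be its closure in the Hilbert scheme of \(B\times M\). Convergence of the graphs in \(\overline T\) gives locally uniform convergence off a finite set.

By Lemma \ref{lem:model} and compactness of \(M\), we may replace the \(\sigma_e\) by comparable definable functions, defined piecewise on finitely many charts. Fix a semialgebraic distance on \(B\). For \(u\in T\) and \(0<\delta<1\), define
\[Y(u,\delta)=\{z\in B:\ \sigma_e(u(z'))<\delta\,\sigma_e(u(z))\text{ for some }e\text{ and some }z'\text{ with }d(z,z')<\delta\}.\]
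This is a definable family. Pass to a subsequence such that, for every integer \(q\ge2\), the closures of \(Y(u_i,1/q)\) converge in the Hausdorff sense to a compact set \(Z_q\), possibly empty. The \(Z_q\) decrease, and the Harnack inequality holds near each point outside \(Z_\infty=\bigcap_qZ_q\). It remains to show that \(Z_\infty\) is finite.

Suppose it is infinite. It is the Hausdorff limit of sets \(Y(u_{i_q},1/q)\), and these have a bounded number of components. So for some \(c>0\), infinitely many of them have a component of diameter at least \(c\). This is a definable condition on \((u,\delta)\). Hence there is a real analytic arc \((u_t,\delta_t)\) in \(\overline T\times[0,1]\), with \(\delta_0=0\), such that for \(t>0\) we have \(u_t\in T\) and \(Y(u_t,\delta_t)\) has a component of diameter at least \(c\).

The arc \(u_t\) extends holomorphically to small complex \(t\). It defines a meromorphic map \((z,t)\mapsto u_t(z)\), which is holomorphic away from finitely many points of \(B\times\{0\}\). Along some sequence \(t\to0\), the components converge to a connected set of diameter at least \(c\), which is uncountable. So this set contains a point near which Lemma \ref{lem:arc} gives a Harnack inequality. Since \(\delta_t\to0\), a neighbourhood of that point misses \(Y(u_t,\delta_t)\) for small \(t\). This is a contradiction.
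\end{proof}

\section{Convergence under a curvature bound}\label{sec:conv}

Let \(\Omega\) be a connected Riemann surface, and let \(\omega_i\) be K\"ahler forms converging smoothly to a K\"ahler form on \(\Omega\). Let \(A_i\) solve \eqref{eq:hym} for \(\omega_X+k_i\omega_i\), where \(k_i\to\infty\) and \(c_V,c_H\) are fixed. We allow \(A_i\) and \(\omega_i\) to be defined only on the members of an exhaustion of \(\Omega\). Write \(A_i|_z\) for the Dolbeault operator on the fibre over \(z\), put \(u_i(z)=[A_i|_z]\), and put \(\eps_i=k_i^{-1/2}\).

\begin{proposition}\label{prop:converge}
Suppose that on each compact subset of \(\Omega\), for large \(i\), the \(Q_i\) are uniformly bounded and the \(u_i\) satisfy a Harnack inequality. Then a subsequence of the \(A_i\) converges in \(C^\infty_{\mathrm{loc}}\), modulo unitary gauge, to a solution of the iterated family Hermite--Einstein equation.

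Moreover, \(a_j\) is orthogonal to the \(\mcF_{j-1}\)-invariant vectors. There are sequences \(1\gg s_{1,i}\gg\dots\gg s_{\ell+1,i}=\eps_i\) such that, with \(d_j\) the rank of \(\mcF_j\),
\begin{equation}\label{eq:limitnorm}
\|\ad a_j(z)\|=\lim_{i\to\infty}\frac{\lambda_{d_{j-1}}(A_i|_z)}{s_{j,i}}\qquad(1\le j\le\ell+1).
\end{equation}
\end{proposition}

We prove this in the next three subsections, often omitting the index \(i\). By Lemma \ref{lem:standard}(ii), \(\mu\) is \(O(\eps^2)\) together with its vertical derivatives. Proposition \ref{prop:compare} and \eqref{eq:harnack} then give, on compact sets,
\begin{equation}\label{eq:lambdaharnack}
\lambda_e(A_i|_z)+\eps_i\asymp\lambda_e(A_i|_{z'})+\eps_i.
\end{equation}
For large \(i\), the constants depend only on the bound for \(Q_i\) and on the Harnack constant.

\subsection{Choice of gauge}

Fix a point of \(\Omega\), a coordinate \(z\) centred there, and a large \(N\). Write \(\omega_i=\kappa_i\,i\,dz\wedge d\bar z\), and assume \(c_H=0\). We view sections over \(X\times\Omega\) as functions of \(z\) with values in Sobolev spaces on \(X\). We shrink the disc freely, independently of \(i\).

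After passing to a subsequence, we choose a unitary gauge in which \(A_i|_0\) converges smoothly to a zero \(D_0\) of \(\mu\), and extend it by radial parallel transport. By Lemma \ref{lem:standard}(ii), the horizontal connection form and \(A_i|_z-A_i|_0\) are \(O(|z|)\) in each \(C^m(X)\). On a small disc, the Cauchy transform and a Neumann series solve \(\nabla_{\bar z}\gamma=0\), with \(\gamma(0)=\id\) and \(\gamma\) close to \(\id\). The solution is bounded in \(W^{1,4}\) with values in \(L^2_{N+2}\).

In the frame \(\gamma\), the horizontal Dolbeault operator is \(\partial_{\bar z}\). The vertical operator \(D_i(z)\) is bounded, and is holomorphic in \(z\) by integrability. The metric \(h=\gamma^*\gamma\) satisfies
\begin{equation}\label{eq:metric}
\partial_{\bar z}(h^{-1}\partial_zh)=k\kappa\,\mu_h,
\end{equation}
where \(\mu_h\) is \(\mu\) written in this frame. The right hand side is bounded. So on a smaller disc \(h^{-1}\partial_zh\) is bounded in \(W^{1,4}\), and \(h\) is bounded in \(W^{2,4}\subset C^1\).

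By \eqref{eq:lambdaharnack}, Proposition \ref{prop:extract} applies. After a further holomorphic and convergent change of frame, the vertical operator is \(D(\p_i(z))\). The metric still satisfies \eqref{eq:metric} with the same bounds, and \(h_i(0)\to\id\). Let \(\zeta_i(z)\) be its coordinates from Proposition \ref{prop:normal}. By shrinking the disc and taking \(i\) large, we can make \((\p_i,\zeta_i)\) as small as we wish.

\subsection{Uniform estimates}

The derivative of \(\mcM\) in the direction \(\delta h\) is \(\int_X\tr(\mu_hh^{-1}\delta h)\,\omega_X\). Pair \eqref{eq:metric} with \(h^{-1}\delta h\), and use \eqref{eq:normal} with \(\tau=\eps/s_\ell\), so that \(ks_\ell^2\tau^2=1\). This gives
\begin{equation}\label{eq:system}
-\kappa^{-1}\mathcal G(\p,\zeta)\,\partial_z\partial_{\bar z}\zeta+\sum_{j=0}^\ell H_j(\p,\zeta)\,(ks_j^2n_j)=\Phi.
\end{equation}
Here \(\mathcal G\) is the metric \(\int_X\tr((h^{-1}\delta h)^2)\,\omega_X\) in the coordinates \(\zeta\), so \(\mathcal G(0,0)=4\). The term \(\Phi\) is a polynomial of degree two in the first horizontal derivatives of \(\zeta\). Its coefficients are smooth functions of \((z,\zeta)\), with all derivatives bounded uniformly in \(i\), because \(\p_i\) and \(x_i\) are bounded holomorphic functions.

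Write \(\mathcal K\zeta=(ks_j^2n_j)_{j}\), and in this subsection let \(\nabla\) denote horizontal derivatives. By \eqref{eq:gradbound}, \(\mathcal K\zeta\) is bounded pointwise in \(z\). The same is true of \(\nabla\zeta\), and hence of \(\partial_z\partial_{\bar z}\zeta\).

Let \(\mathcal L\) be the linear operator on the left of \eqref{eq:system}. If its coefficients are frozen at \(z=0\) and \((\p,\zeta)=(0,0)\), it splits over the \(\mfm_j\). On each summand it is a positive multiple of the horizontal Laplacian plus a constant non-negative operator. The Fourier transform in \(z\) and the spectral theorem then give, for compactly supported \(\eta\) and \(2\le N'\le N\),
\begin{equation}\label{eq:apriori}
\|\nabla^2\eta\|_{L^2(L^2_{N'})}+\|\mathcal K\eta\|_{L^2(L^2_{N'+2})}\le C\|\mathcal L\eta\|_{L^2(L^2_{N'})}.
\end{equation}
The constant is independent of the numbers \(ks_j^2\). Unfreezing the coefficients changes \(\mathcal L\eta\) by a small multiple of the left hand side. So \eqref{eq:apriori} holds for \(\mathcal L\) itself.

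Suppose that \(\zeta\) is bounded in \(W^{m+2,2}\) and \(\mathcal K\zeta\) in \(W^{m,2}\), both with values in \(L^2_{N'+2}\). This holds for \(m=0\) and \(N'=N\). Apply \eqref{eq:apriori} to \(\eta=\chi\nabla^{m+1}\zeta\), where \(\chi\) is a cut-off function. The operator \(\mathcal K\) commutes with \(\chi\) and \(\nabla\). Thus \(\mathcal L\eta\) consists of:
\begin{enumerate}[(a)]
\item the term \(\chi\nabla^{m+1}\Phi\), and cut-off terms with at most \(m+2\) derivatives of \(\zeta\);
\item terms in which at least one of the \(m+1\) derivatives falls on a coefficient, and the rest fall on \(\mathcal K\zeta\) or \(\partial_z\partial_{\bar z}\zeta\).
\end{enumerate}
All of these are bounded in \(L^2(L^2_{N'})\), by the Moser product inequalities and the pointwise bounds above. We have gained one horizontal derivative at the cost of two vertical ones.

Since \(N\) is arbitrary, each covariant derivative of the curvature is bounded near the chosen point, along a subsequence. The argument applies at every point and to every subsequence, so these derivatives are locally bounded along the whole sequence. By Uhlenbeck's theorem and patching \cite[Section 4.4]{DK}, a subsequence converges smoothly modulo gauge. The limit \(A_\infty\) is integrable and has \(\mu=0\).

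\subsection{The limiting equation}

In the chart above, the limiting vertical operator is \(D_0+\alpha_0(z)\), where now \(\alpha_j=\lim\alpha_{j,i}\). Its kernel on \(\End E\) is \(\mfa_0\), by Lemma \ref{lem:singular}, and \(V_0\) maps isomorphically to its cokernel. So \(\mcF\) has constant rank, and the chart identifies \(\mcF\) and \(\mcH\) holomorphically with \(\mfa_0\) and \(V_0\). Define
\[\mcF_j=\mfa_j,\qquad a_j=\beta_j+\alpha_j(z)\ \ (j\le\ell),\qquad a_{\ell+1}=\lim x_i(z),\qquad\mcH_j=V_0\Big/\sum_{e\le j}[a_e,\mfa_{e-1}].\]
The kernel of \(\ad a_j\) contains \(\mfa_j\), with equality at \(z=0\) and hence nearby. So Definition \ref{def:iterated}(i) holds. Also \(a_j\in[\mcF_{j-1},\mcH_{j-1}]\), which is the unique invariant complement to the invariant vectors.

We next show that these data are independent of the chart. By Lemma \ref{lem:singular}, the numbers \(\ell,d_j\) and the orders of magnitude of the scales are determined by the sequences \(\lambda_e+\eps\) at the centre of the chart. By \eqref{eq:lambdaharnack}, we can therefore use the same scales in every chart. We cover \(\Omega\) by countably many charts, and pass to a diagonal subsequence for which the data converge in each, as do the transitions to the unitary gauge in which \(A_i\to A_\infty\).

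Put \(s_{\ell+1}=\eps\). For \(1\le j\le\ell+1\), let \(\Gamma_j(z)\subset\mcF_z\times\mcH_z\) be the set of pairs \((\xi,[\eta])\) for which there are endomorphisms \(\xi_i\to\xi\) with \(s_{j,i}^{-1}(A_i|_z)\xi_i\to\eta\) in \(L^2\). This definition is unaffected by convergent changes of frame. In a chart,
\begin{equation}\label{eq:relation}
\Gamma_j(z)=\{(\xi,[\eta]):\ \xi\in\mcF_{j-1},\ \ [\eta]=[a_j,\xi]\text{ in }\mcH_{j-1}\}.
\end{equation}
Indeed, decompose \(\xi_i\) as in Lemma \ref{lem:singular}. The bound \(\|D(\p_i)\xi_i\|=O(s_j)\) forces the \(e\)-th component to be \(O(s_j/s_e)\) for \(e<j\), so \(\xi\in\mfa_{j-1}\). If \(\tilde\xi_e\) is a weak limit of that component multiplied by \(s_e/s_j\), then
\[\eta=(D_0+\alpha_0)\tilde\xi_0+\sum_{1\le e<j}[a_e,\tilde\xi_e]+[a_j,\xi].\]
Conversely, each such \(\eta\) is obtained from \(\xi_i=\xi+\sum_{e<j}(s_j/s_e)\tilde\xi_e\). This proves \eqref{eq:relation}, and shows that \(\Gamma_j\) does not change on passing to a subsequence. The \(\Gamma_j\) determine \(\mcF_{j-1}\), \(\mcH_{j-1}\) and \(\ad a_j\), and therefore \(a_j\). So the local data glue.

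To check the equations at a given point, we may now use a chart centred at that point. There \((\p_i,\zeta_i)\to0\), the limiting metric is \(\id\), and \(a_j=\beta_j\) for \(j\le\ell\). Each \(a_j\) lies in \(V'_{j-1}\), so it is already the orthogonal representative of its class. As \(\beta_j\) is balanced, \eqref{eq:moment} gives Definition \ref{def:iterated}(ii).

For (iii), multiply \eqref{eq:normal} by \(k\), and pair it with \(\xi\in\mfm_{\ell+1}\). Since \(k\mu=-f\), the left hand side tends to \(-2\langle f_\infty,\xi\rangle\). The sum over \(j\) tends to zero, because \(\mathcal K\zeta\) is bounded and \(H_j(0,0)\) takes values in \(\mfm_j\perp\xi\). The last term tends to \(2\langle[\xi,a_{\ell+1}],a_{\ell+1}\rangle\). Hence
\[\big\langle f_\infty+[a_{\ell+1},a_{\ell+1}^*],\xi\big\rangle=0,\]
which is (iii). Finally, \eqref{eq:limitnorm} follows from Lemma \ref{lem:singular} at the centre of the chart. This proves Proposition \ref{prop:converge}.\qed

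\section{The curvature bound}\label{sec:bound}

\subsection{A Liouville theorem}

\begin{proposition}\label{prop:liouville}
In Proposition \ref{prop:converge}, suppose that \(\Omega=\C\) with the flat metric and that \(c_H=0\). Suppose that the bound for \(Q_i\) and the Harnack constant are independent of the compact set, and that the \(u_i\) converge to a constant map. Then the limit has \(f=0\) and \(v=0\).
\end{proposition}

\begin{proof}
In each chart the class \([D_0+\alpha_0(z)]\) is constant, so \(\alpha_0\equiv0\) by (M2). The limiting metric \(h(z)\) is then Hermite--Einstein for \(D_0\), and so lies in \(\mfa_0\). It follows that \(v=0\), that \(f\) is a section of \(\mcF\), and that the contracted curvature of \(\mcH\) is \([f,\cdot\,]\). The action of \(\mcF\) on \(\mcH\) is parallel.

By \eqref{eq:limitnorm}, \eqref{eq:lambdaharnack} and \eqref{eq:adnorm}, each \(|a_j|\) is bounded on \(\C\). Suppose inductively that \(\mcF_{j-1}\subset\mcF\) and \(\mcH_{j-1}\subset\mcH\) are parallel, and that \(f\in\mcF_{j-1}\). Since \(a_j\) is holomorphic, the Bochner formula gives
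\[\partial_z\partial_{\bar z}|a_j|^2=|\nabla_za_j|^2-\big\langle f,\pi_{j-1}[a_j,a_j^*]\big\rangle.\]
If \(j\le\ell\), the last term vanishes. A bounded subharmonic function on \(\C\) is constant, so \(a_j\) is parallel. Thus \(\mcF_j\) and \(\mcH_j\) are parallel. Also \([f,a_j]=0\), which says that \(f\in\mcF_j\).

For \(j=\ell+1\) we then have \(\pi_\ell[a_{\ell+1},a_{\ell+1}^*]=-f\). So \(\partial_z\partial_{\bar z}|a_{\ell+1}|^2\ge|f|^2\), and the same argument gives \(f=0\).
\end{proof}

\subsection{Concentration of energy}

We return to a sequence \(A_i\) on \(X\times B\), with holomorphic bundles \(\mcE_i\). After passing to a subsequence, the energy measures converge weakly to a finite measure \(e_\infty\). By Lemma \ref{lem:standard}(i), \(F^\circ\) tends to zero in the metric \(\omega_k\), with all its derivatives, over any compact set containing no atom of \(e_\infty\). By (M1) and the same lemma, an unstable fibre carries a definite amount of energy. So unstable fibres accumulate only on a finite set \(Z_0\) of large atoms.

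For large \(i\), the classifying map of \(\mcE_i\) is therefore a rational map from \(B\) to \(M\), and it extends to a morphism \(u_i\colon B\to M\). By (M3), the theta functions on \(\mcE_i\) are sections of a line bundle on \(B\). The degree of this line bundle depends only on \(E\), by Grothendieck--Riemann--Roch. Removing common zeros only lowers the degree, so the \(u_i\) have bounded degree.

\begin{lemma}\label{lem:noatom}
Suppose that near \(b\), for large \(i\), the fibres of \(\mcE_i\) are semistable and the \(u_i\) converge uniformly. Then \(b\) is not an atom of \(e_\infty\).
\end{lemma}

\begin{proof}
Choose \(W\) from (M3) whose theta function does not vanish at \(\lim u_i(b)\), and give it a Hermitian metric. Choose a disc \(U\) about \(b\), with no atom on \(\partial U\), such that the sets \(u_i(\overline U)\) lie in a fixed compact set on which this theta function does not vanish. Assume \(c_H=0\) over \(U\). For \(z\in\overline U\), the Dolbeault operator \(P_i(z)\) of \(\mcE_{i,z}\otimes W\) is invertible. Using the regularised determinant, put
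\[\Psi_i(z)=-\log\det\big(P_i(z)^*P_i(z)\big).\]
Since \(\tr f=0\), the curvature formula for the Quillen metric \cite{Qui,BGS} says that \(i\partial\bar\partial\Psi_i\) is a fixed positive multiple of \(e_{A_i}\). In particular, \(\Psi_i\) is subharmonic.

Over \(\partial U\), the fibre connections subconverge smoothly, modulo gauge, to zeros of \(\mu\) for which the twisted operator is invertible. So \(\Psi_i\le C\) on \(\partial U\), and hence on \(U\).

Along complex gauge transformations of determinant one, \(-\log\det(P^*P)\) is a positive multiple of the Donaldson functional, up to a constant \cite{Don87,BGS}. As \(\tr\mu=0\), it therefore decreases along the Yang--Mills flow of \(A_i|_z\). That flow converges to a zero of \(\mu\), and the determinant is bounded above on the compact space \(M\). Thus \(\Psi_i\ge-C\).

By Jensen's formula, the \(e_{A_i}\)-mass of the disc of radius \(\rho\) about \(b\) is \(O(1/|\log\rho|)\), uniformly in \(i\).
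\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}\label{prop:bound}
Suppose that near \(b\), for large \(i\), the fibres of \(\mcE_i\) are semistable, and the \(u_i\) converge uniformly and satisfy a Harnack inequality. Then the \(Q_i\) are uniformly bounded near \(b\).
\end{proposition}

\begin{proof}
Work on a small closed disc \(\overline U\) about \(b\), with \(c_H=0\). By Lemma \ref{lem:noatom} it contains no atom, so \(Q_i/k_i\to0\) uniformly there.

Suppose the claim fails. Choose \(z_i\) maximising \(d(z,\partial U)^2Q_i(z)\), and put \(c_i=Q_i(z_i)\) and \(\rho_i=d(z_i,\partial U)/2\). Along a subsequence \(c_i\rho_i^2\to\infty\), and \(Q_i\le4c_i\) on the ball of radius \(\rho_i\) about \(z_i\). Replace \((k_i,\omega_B)\) by \((k_i/c_i,c_i\omega_B)\). The balls then converge to \(\C\), and \(k_i/c_i\to\infty\). After this rescaling, \(Q_i\le4\) and \(Q_i(0)=1\).

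The Harnack constant is unchanged. The rescaled \(u_i\) subconverge to a constant, because the original maps converge uniformly. So Proposition \ref{prop:converge} gives a smooth limit with \(Q(0)=1\). This contradicts Proposition \ref{prop:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps \(u_i\) have bounded degree. Let \(Z\) be the union of \(Z_0\) and the finite set from Proposition \ref{prop:harnack}. By Proposition \ref{prop:bound}, the \(Q_i\) are locally bounded on \(B\setminus Z\). As \(B\setminus Z\) is connected, the local Harnack inequalities give one on each compact subset. The theorem now follows from Proposition \ref{prop:converge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Here \(u_i=u\) is a fixed map. The set \(Z\) in the statement is finite, since the general fibre is semistable and \(\dim\Aut\) is upper semicontinuous on \(M\) in the Zariski topology. On \(B\setminus Z\), each continuous function \(\sigma_e\circ u\) is either identically zero or nowhere zero. So the Harnack inequality holds on compact subsets, and Propositions \ref{prop:bound} and \ref{prop:converge} apply on \(B\setminus Z\).

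The limiting fibre over \(b\) is polystable with class \(u(b)\), so it is \(\gr\mcE_b\). In particular \(\sigma_{d_0}(u(b))=0\), and Proposition \ref{prop:compare} gives \(\lambda_{d_0}(A_i|_b)=O(\eps_i)\). If \(\ell\ge1\), then \eqref{eq:limitnorm} gives \(\ad a_1=0\), which contradicts \(\mcF_1\ne\mcF_0\). Hence \(\ell=0\), and the limit solves \eqref{eq:fhe} with \(a=a_1\).

If \(\mcE_b\) is polystable, then \(\lambda_{d_0}(A_i|_b)=0\). So \(a(b)=0\), by \eqref{eq:limitnorm} and \eqref{eq:adnorm}.
\end{proof}

\section{A limit which is not family Hermite--Einstein}\label{sec:counter}

We prove Theorem \ref{thm:counter} by letting a family of stable bundles degenerate much more slowly than \(k^{-1/2}\).

\subsection{The bundles}

Let \(L\) be a flat unitary line bundle on \(X\) with \(L^2\) non-trivial, and let \(D_0\) be the flat structure on \(L\oplus L^{-1}\). Then \(\mfa_0\) is the algebra of diagonal matrices, and
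\[V_0'=H^1(L^2)\oplus H^1(L^{-2}).\]
Each summand has dimension one less than the genus. We can therefore choose orthonormal vectors \(x_1,x_2\in H^1(L^2)\) and a unit vector \(x_3\in H^1(L^{-2})\). Put \(a_1(z)=(x_1+zx_2,\,x_3)\).

Choose a line bundle \(P\) of large degree, such that \((L\oplus L^{-1})\otimes P\) has vanishing \(H^1\) and a nowhere zero section. This exhibits \(L\oplus L^{-1}\) as an extension of \(P\) by \(P^{-1}\), with class \(e_0\in H^1(P^{-2})\). The Kodaira--Spencer map of the family of such extensions at \(e_0\) is induced by the inclusion \(P^{-2}\subset\End_0(L\oplus L^{-1})\) into the trace-free endomorphisms. The quotient is \((L\oplus L^{-1})\otimes P\), so this map is onto \(H^1(\End_0(L\oplus L^{-1}))\). Choose \(e_1,e_2\) such that \(e_1+ze_2\) maps to \(a_1(z)\). For \(t>0\), the classes \(e_0+t(e_1+ze_2)\) define bundles
\[0\to P^{-1}\boxtimes\mathcal O(1)\to\mcE^t\to P\boxtimes\mathcal O\to0\]
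on \(X\times\mathbb P^1\), all of the same topological type.

\begin{lemma}\label{lem:example}
Over any bounded disc in \(\C\), the fibres of \(\mcE^t\) are stable for small \(t>0\). Normalise their Hermite--Einstein metrics to induce the Hermite--Einstein metric on \(\det\mcE^t\). As \(t\to0\), the resulting Chern connections converge smoothly, modulo gauge. The limit is the Chern connection of the constant family \(L\oplus L^{-1}\) for a metric which is a scalar multiple of
\begin{equation}\label{eq:examplemetric}
\operatorname{diag}(e^{\vartheta/2},e^{-\vartheta/2}),\qquad\vartheta=-\tfrac12\log(1+|z|^2).
\end{equation}
\end{lemma}

\begin{proof}
In the slice \eqref{eq:slice}, the family is \(D_0+ta_1(z)+O(t^2)\), and it is holomorphic in \((z,t)\). Near a given \(z_0\), conjugate by a constant diagonal matrix so that \(a_1(z_0)\) becomes a balanced vector \(\beta_1\). This is a tower with \(\mfa_1=\C\), so \(V_1'=0\). By \eqref{eq:slice}, the family is gauge equivalent to \(D(\p(z,t))\), where \(\tau_1=t\), \(w=0\), and \(\p\) is smooth up to \(t=0\).

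For \(t>0\) these operators are simple, by Lemma \ref{lem:singular}, and \(\zeta=0\) is a Hermite--Einstein metric. So they are stable. The metric \(\zeta=0\) is smooth in \((z,t)\) up to \(t=0\). At \(t=0\), the construction in Proposition \ref{prop:normal} shows that it is diagonal and makes \(a_1(z)\) balanced. This means \(e^{\vartheta}(1+|z|^2)=e^{-\vartheta}\).
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a small \(t>0\). As the general fibre of \(\mcE^t\) is stable, any line subsheaf has degree at most \(-1\) along \(X\). Its degree along \(\mathbb P^1\) is bounded above. So \(\mcE^t\) is \(\omega_k\)-stable for large \(k\), and carries a Hermite--Einstein metric \cite{Don85}.

Apply Theorem \ref{thm:fixed} over a disc on which the fibres are stable. The limiting family has the same stable fibres as \(\mcE^t\). The fibrewise homomorphisms between the two families form a line bundle on the disc, so the families are isomorphic there. Hence the limit is the connection described in Lemma \ref{lem:example}. By a diagonal argument, there are \(t_i\to0\) and \(k_i\to\infty\) such that the Hermitian--Yang--Mills connections of \(\mcE^{t_i}\) converge over \(\C\) to the connection given by \eqref{eq:examplemetric}.

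Suppose this limit solves \eqref{eq:fhe} on some open set. The diagonal part of \(a\) does not contribute. Its off-diagonal parts are holomorphic maps \(p\) and \(q\), with values in \(H^1(L^2)\) and \(H^1(L^{-2})\) respectively. For the Fubini--Study metric, \(\Lambda_Hi\partial\bar\partial\vartheta\) is a negative constant. So \eqref{eq:fhe} gives \(e^\vartheta|p|^2-e^{-\vartheta}|q|^2=-c\) for a constant \(c>0\). Multiplying by \(e^{-\vartheta}\) and polarising, we obtain
\[\langle p(z),p(z')\rangle-(1+z\overline{z'})\langle q(z),q(z')\rangle=-c\,(1+z\overline{z'})^{1/2}\]
for \(z,z'\) in a small disc. As \(z'\) varies, the left hand sides span a finite-dimensional space of functions of \(z\). The right hand sides are linearly independent, since they have distinct branch points. This is a contradiction.
\end{proof}

This limit solves the iterated equation with \(\ell=1\), \(\mcF_1=\C\cdot\id\) and \(a_2=0\), as Theorem \ref{thm:main} requires.

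\end{document}
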